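# A short proof that the quantum holonomic link invariants are well defined

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korinman attached a number, modulo $N^2$-th roots of unity, to a framed link with an $\mathrm{SL}_2(\mathbb C)$-representation of its group. It is the modified trace of a braid intertwiner of stated skein modules. We give a short proof that it is an invariant, for all admissible decorations. Gauge invariance and both Markov stabilisations follow from the braid relation and one partial-trace identity. That identity is checked on the monomials in two $q$-commuting matrices.

## 1. Statement and previous work

Fix an odd $N\ge3$ and a primitive $N$-th root of unity $\zeta^{1/2}$, and put $q=\zeta^2$. Write $a\equiv b$ if $a=\omega b$ with $\omega^{N^2}=1$. Let $T_N$ be the polynomial with $T_N(z+z^{-1})=z^N+z^{-N}$.

A *colour* is a pair $(m,h)\in \mathrm{SL}_2(\mathbb C)\times\mathbb C$ with $T_N(h)=-\operatorname{tr}m$, and with $h\in\{\pm2\}$ if $m=\pm1$. It is *projective* if $\operatorname{tr}m\ne\pm2$ or $h=\pm2$.

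An *admissible decorated link* consists of a framed link in $S^3$ (oriented, as closed braids are), a conjugacy class of $\mathrm{SL}_2(\mathbb C)$-representations $\rho$ of its group, and a number $h_j$ for each component. If $\mu_j$ is the meridian of that component, each $(\rho(\mu_j),h_j)$ must be a colour, and at least one must be projective.

Present the link as the closure of a framed braid $b$. Choose a central character of the reduced stated skein algebra of the punctured bigon that induces the decoration. Then $b$ acts on the simple module with this character by a normalised intertwiner $L(b)$. Let $\tau$ be the modified trace. These definitions are recalled in §2.

**Theorem** ([K, Theorem 1.1]). *Up to $\equiv$, the number $\tau(L(b))$ depends only on the admissible decorated link.*

**Previous work.**

- Kashaev and Reshetikhin [KR] introduced holonomy invariants of tangles. Geer and Patureau-Mirand [GP1] obtained link invariants from semi-cyclic modules.
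- Blanchet, Geer, Patureau-Mirand and Reshetikhin [BGPR] treated meridians of trace $\neq\pm2$, using generically defined biquandles. They prove the antiparallel second Reidemeister move up to a scalar, and then determine the scalar using modified dimensions. These dimensions are computed in [GP2] with the quantum coadjoint action.
- Korinman's proof [K] integrates Hamiltonian flows on the representation variety, lifts them using Poisson orders, and computes modified dimensions with the $R$-matrix.
- McPhail-Snyder and Reshetikhin [MR, M] construct a differently normalised refinement, without phase ambiguity, from explicit quantum dilogarithms.

**What is new.** The theorem is Korinman's; the proof is new. We prove the antiparallel Reidemeister identity directly, with its exact constant and for all colours (Lemma 2). From it we deduce gauge invariance of $\tau$ and the properties of the twist. The proof uses no Poisson geometry, coadjoint action, biquandles or dilogarithms. It uses no formula for an $R$-matrix, a twist or a modified dimension. Parabolic and central holonomies need no separate treatment.

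**Borrowed ideas.** Changing gauge by dragging a strand across a diagram goes back to [KR, BGPR]; see also [M]. The determinant and connectedness step in Lemma 1 follows [BGPR]. Our labels on regions are Dehn's generators of the link group, which also appear in [GP1]. Formula (7), rederived below, is in [K]. Computing $\tau$ through one fixed simple projective module is the method of [GKP].

## 2. The definition

### 2.1. Ingredients

The following facts are needed for $\tau(L(b))$ to make sense. None of them concerns invariance.

**(A) The algebras** [L, CL, K]. Let $A_n$ be the reduced stated skein algebra of a disc with a left edge, a right edge, and $n$ punctures in a row. Cutting vertically and summing over the states on the cut gives homomorphisms $A_{m+n}\to A_m\otimes A_n$. They are coassociative and $B_m\times B_n$-equivariant, and they define tensor products of modules.

The Hopf algebra $H=A_1$ is generated by the stated left-to-right arcs $\alpha_{ij}$ above and $\beta_{ij}$ below the puncture, where $i,j\in\{+,-\}$. The diagonal entries commute. With $k=\beta_{++}\alpha_{--}$,
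$$\begin{gathered}\alpha_{-+}=\beta_{+-}=0,\qquad \alpha_{++}\alpha_{--}=\beta_{++}\beta_{--}=1,\\ k\alpha_{+-}=q^2\alpha_{+-}k,\qquad k\beta_{-+}=q^{-2}\beta_{-+}k.\end{gathered}\tag{1}$$

The arcs above and below all the punctures give a homomorphism $H\to A_n$ whose image is fixed by $B_n$. So $A_n$-modules are $H$-modules, compatibly with tensor products. An *intertwiner* for a braid $b$ is a linear isomorphism $L$ between $A_n$-modules with $L^{-1}XL=b^*X$ for all $X\in A_n$. It is $H$-linear.

**(B) Their centres** [KQ, K2, KK]. Let $G$ be the group of triples $g=(g_+,g_-,h_\partial)$, with $g_+$ upper and $g_-$ lower triangular in $\mathrm{SL}_2$, and $h_\partial^N=(g_+)_{++}(g_-)_{++}$. Put $\pi(g)=g_+g_-^{-1}$. A central character of $A_n$ is a tuple $(g;Q_0,\dots,Q_n;h_1,\dots,h_n)$ with
$$Q_i\in \mathrm{SL}_2,\qquad Q_0=1,\qquad Q_n=\pi(g),\qquad T_N(h_i)=-\operatorname{tr}(Q_{i-1}^{-1}Q_i).$$
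The *degree* $g$ records the values of $\alpha_{ij}^N$, $\beta_{ij}^N$ and $\alpha_{++}\beta_{++}$. The matrix $Q_i$ is the holonomy around the first $i$ punctures, and $h_i$ is the value of the loop around the $i$-th.

Holonomies compose under gluing. Thus a tensor product has degree $gg'$ and $Q$-sequence
$$Q_0,\dots,Q_m,\ g_+Q'_1g_-^{-1},\dots,g_+Q'_ng_-^{-1}.\tag{2}$$
Braids act by Artin's rule: $\sigma_i^{\pm1}$ exchanges $h_i,h_{i+1}$ and, according to the sign, replaces $Q_i$ by
$$Q_{i-1}Q_i^{-1}Q_{i+1}\qquad\text{or}\qquad Q_{i+1}Q_i^{-1}Q_{i-1}.\tag{3}$$
If all $(Q_{i-1}^{-1}Q_i,h_i)$ are colours, the character lies in the Azumaya locus: the corresponding quotient of $A_n$ is $\mathrm{Mat}_{N^n}(\mathbb C)$. We call its simple module an *$n$-strand module*.

**(C) The trace** [GP2, K]. Consider the finite-dimensional $H$-modules on which the $N$-th powers of the generators act semisimply. They form a pivotal category with pivot $\kappa=k^{1-N}$. For any linear endomorphism $f$ of $U\otimes V$ put
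$$\operatorname{ptr}_R f=\operatorname{Tr}_V((1\otimes\kappa)f),\qquad \operatorname{ptr}_L f=\operatorname{Tr}_U((\kappa^{-1}\otimes1)f).$$
These operations preserve $H$-linearity. Projective objects form a tensor ideal, which contains the one-strand modules of projective colour.

The modified trace $\tau$ is a cyclic trace on $H$-endomorphisms of projective objects. It satisfies $\tau(f)=\tau(\operatorname{ptr}_Rf)$ if $U$ is projective, and $\tau(f)=\tau(\operatorname{ptr}_Lf)$ if $V$ is projective. We use nothing else about $\tau$.

### 2.2. Labels on regions

Let $\Omega=\pi(G)=\{P\in\mathrm{SL}_2:P_{--}\ne0\}$. A generic left or right translation moves any given finite set of matrices into $\Omega$. Let $s:\Omega\to G$ be the algebraic section of $\pi$ with $h_\partial=P_{--}$ and $(g_+)_{++}=P_{--}^{(N-1)/2}$.

A *labelling* is a tuple $x=(P_0,\dots,P_n;h_1,\dots,h_n)$ such that $P_0,P_n\in\Omega$ and all $(P_{i-1}^{-1}P_i,h_i)$ are colours. Think of the $P_i\in\mathrm{SL}_2$ as labelling the regions beside and between the strands. We often omit the $h_i$. Let $V(x)$ be the $n$-strand module with
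$$g=s(P_0)^{-1}s(P_n),\qquad Q_i=s(P_0)_+^{-1}\,P_i\,s(P_0)_-.$$
Rule (3) commutes with left and right translation, so braids act on the $P_i$ by the same rule. By (2),
$$V(P_0,\dots,P_n)\cong V(P_0,\dots,P_i)\otimes V(P_i,\dots,P_n)\qquad\text{if }P_i\in\Omega.\tag{4}$$

We make three observations.

**Labellings lose nothing.** For $z\in\mathbb C^*$, let $\mathbb C_z$ be the one-dimensional $A_0$-module on which $\alpha=\beta=\operatorname{diag}(z,z^{-1})$. Since $N$ is odd, the fibres of $\pi$ are the cosets $g\cdot\{\deg\mathbb C_z\}$. So any product $V_1\otimes\dots\otimes V_r$ of strand modules takes the form (4) once each $V_i$ is replaced by a suitable
$$\mathbb C_{1/z_{i-1}}\otimes V_i\otimes\mathbb C_{z_i},\qquad z_0=1.$$
The vector spaces and the action of $\kappa$ are unchanged. The product is only tensored with $\mathbb C_{z_r}$, where $z_r$ depends on the total degree alone. So intertwiners, determinants, partial traces and $\tau$ are unchanged. In particular, the choice of $h_\partial$ and the choice of a factorisation play no role.

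**Continuity.** Colours form a Zariski open subset of the hypersurface
$$m_{+-}m_{-+}+m_{++}^2+m_{++}T_N(h)+1=0$$
in $\mathbb C^4$. It is irreducible, its equation being linear in $m_{+-}$ with coprime coefficients. Hence labellings form an irreducible variety, whose nonempty Zariski open subsets are dense and connected in the classical topology.

An Azumaya algebra is locally a trivial bundle of matrix algebras. So $V(x)$ can be realised locally by matrices depending continuously on $x$. Intertwiners can then be chosen locally continuous too, since they solve a linear system with a one-dimensional solution space.

**Rotation.** The half-turn of the disc is an automorphism of $A_n$. It reverses tensor products and sends $\sigma_i$ to $\sigma_{n-i}$. It exchanges $\alpha_{ij}$ and $\beta_{ji}$, so it inverts $\kappa$ and exchanges $\operatorname{ptr}_L$ with $\operatorname{ptr}_R$. On a one-strand module it preserves $h$ and replaces $g_+g_-^{-1}$ by the conjugate matrix $(g_+^{-1}g_-)^T$.

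### 2.3. Normalisation

A *colouring* of a braid word $w$ is a labelling $x$ fixed by $w$. Applying the letters of $w$ in turn labels all regions of the closed braid diagram. The matrices $P_{i-1}^{-1}P_i$ are the meridians of a representation of the link group. Two colourings of $w$ give the same decoration exactly when they differ by a translation $x\mapsto uxv$ of all labels.

Call a colouring *regular* if all its region labels lie in $\Omega$. Realise each one-strand module on $\mathbb C^N$. At each crossing of a regular colouring, take an intertwiner
$$c:V(P_{i-1},P_i)\otimes V(P_i,P_{i+1})\to V(P_{i-1},P_i')\otimes V(P_i',P_{i+1}),\qquad\det c=1.$$
It is unique up to $\equiv$. The normalised intertwiner $L(w,x)$ is the product of the operators $1\otimes c\otimes1$. The realisations do not matter, because any two differ by a matrix in $\mathrm{SL}_N$.

This is the recipe of [K]. By (2), it applies only to regular colourings. In §5 we extend it to all colourings by continuity.

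Finally, a unit of framing on a strand of colour $(m,h)$ acts by the scalar $\theta(m,h)=\operatorname{ptr}_Rc$. Here $c$ is the crossing at a regular colouring $(P,Pm,Pm^2;h,h)$ of $\sigma_1$. Lemma 5 shows that $\theta$ is well defined and nonzero.

## 3. The braid relation

**Lemma 1.** *If all labels involved lie in $\Omega$, the normalised crossings satisfy the relation $\sigma_1\sigma_2\sigma_1=\sigma_2\sigma_1\sigma_2$ up to $\equiv$.*

*Proof.* By Schur's lemma the two sides differ by a scalar $\lambda$. Taking determinants gives $\lambda^{N^3}=1$. The number $\lambda^{N^2}$ is independent of choices. It is a continuous function with finitely many values on a connected set of labellings, so it is constant.

Evaluate it where all $P_i=1$ and all $h_i=-2$. There we may use the same matrix $c$ at all six crossings. With $c_1=c\otimes1$ and $c_2=1\otimes c$, the relation reads
$$(c_1c_2)\,c_1\,(c_1c_2)^{-1}=\lambda c_2.$$
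So $c$ and $\lambda c$ have the same eigenvalues, with multiplicities. Their determinants agree, and hence $\lambda^{N^2}=1$. ∎

## 4. The partial-trace identity

Let $W,W'$ be one-strand modules and $V,V'$ be $n$-strand modules. A *passage* is an intertwiner
$$C:W\otimes V\to V'\otimes W'$$
for a braid $\sigma_n^\varepsilon\cdots\sigma_1^\varepsilon$, with $\varepsilon=\pm1$. This braid moves the first puncture past all the others.

**Lemma 2.** *For every passage $C$ and all linear maps $a\in\operatorname{End}V'$ and $a'\in\operatorname{End}V$,*
$$\begin{aligned}\operatorname{ptr}_R\big(C^{-1}(a\otimes1)C\big)&=\operatorname{Tr}(\kappa a)\,1_W,\\ \operatorname{ptr}_L\big(C(1\otimes a')C^{-1}\big)&=\operatorname{Tr}(\kappa^{-1}a')\,1_{W'}.\end{aligned}\tag{5}$$

*Proof.* The second identity is the first one for the rotation of $C^{-1}$. By continuity it suffices to prove the first for generic labellings. Then $V$ and $V'$ are products of one-strand modules, and $C$ is proportional to a product of $n$ crossings. Tracing out one factor at a time reduces us to $n=1$.

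Let $\delta_{ij}\in H$ be the arc from the left edge around the puncture and back. Give its upper branch state $i$. Give its lower branch state $j$ and the greater height in the thickened disc. Push the turning point to the right edge and apply the boundary relation. This expresses $\delta_{ij}$ as a combination of $\beta_{j+}\alpha_{i-}$ and $\beta_{j-}\alpha_{i+}$, with nonzero coefficients independent of $i,j$. After a common rescaling, (1) gives
$$\delta_{-+}=k,\qquad\delta_{++}=\beta_{++}\alpha_{+-},\qquad\delta_{--}=\beta_{-+}\alpha_{--}.\tag{6}$$

A half twist pulls the arc around the first puncture back to an arc around the second. Both its branches pass on the same side of the first puncture. Cutting between the punctures gives
$$C^{-1}(\delta_{ij}\otimes1)C=\sum_{i',j'}\gamma_{jj'}\gamma_{ii'}\otimes\delta_{i'j'},\tag{7}$$
where $\gamma$ is $\alpha$ or $\beta$ according to the sign of the twist. Put $e=\delta_{--}$ if $\gamma=\alpha$, and $e=\delta_{++}$ if $\gamma=\beta$. Since $\gamma$ is triangular, in both cases there are $y,y'\in H$ with
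$$\begin{gathered}ke=q^{\pm2}ek,\qquad C^{-1}(e\otimes1)C=y\otimes e,\\ C^{-1}(k\otimes1)C=1\otimes k+y'\otimes e.\end{gathered}\tag{8}$$

For generic labellings the off-diagonal entries of $g_\pm$ are nonzero, so $e$ is invertible on $V$ and on $V'$. The monomials $e^rk^l$ with $0\le r,l<N$ then have distinct pairs of eigenvalues under conjugation by $k$ and by $e$. They therefore form a basis of $\operatorname{End}V'$. The same two conjugations show that, on both modules and for all $r,l\ge0$,
$$\operatorname{Tr}(\kappa e^rk^l)=0\quad\text{unless }N\mid r\text{ and }N\mid l+1.\tag{9}$$

Take $a=e^rk^l$ in this basis. By (8),
$$C^{-1}(a\otimes1)C=y^r\otimes e^rk^l+\sum_{p=1}^{l}y_p\otimes e^{r+p}k^{l-p}$$
for some $y_p\in H$. Every term of the sum has $0\le l-p\le N-2$, so its partial trace vanishes by (9). Thus both sides of the first identity in (5) vanish unless $(r,l)=(0,N-1)$. In that case $\kappa e^rk^l=1$, and both sides equal $N\cdot1_W$. ∎

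## 5. Gauge invariance

Let $x=(P_i)$ and $x'=(P_i')$ be labellings with $x'=ux$ or $x'=xu$. Choose $h$ so that $(u^{-1},h)$ is a colour, and add a strand with this $h$ on the left of $x$. By (3), moving it across with the appropriate sign takes
$$(P_0',P_0,\dots,P_n)\quad\text{to}\quad(P_0',\dots,P_n',P_n).$$
So there is a passage $C:W\otimes V\to V'\otimes W'$ with $V=V(x)$, $V'=V(x')$, $W=V(P_0',P_0)$ and $W'=V(P_n',P_n)$.

**Lemma 3.** *Each $f\in\operatorname{End}_HV$ has a unique* transport *$f'\in\operatorname{End}_HV'$ with $C(1\otimes f)=(f'\otimes1)C$. Moreover:*

*(a) If $P_i,P'_i\in\Omega$, transport commutes with $\operatorname{ptr}_R$ and $\operatorname{ptr}_L$ for the factorisations (4) at $i$.*

*(b) If $V$ is projective, then so is $V'$, and $\tau(f')=\tau(f)$.*

*Proof.* First, the elements (6) generate all linear endomorphisms of a one-strand module. Indeed, $k=h_\partial\alpha_{--}^2$, the power $\alpha_{--}^N$ is a nonzero scalar, and $N$ is odd. So the algebra they generate contains $\alpha_{--}$, and hence all generators of $H$.

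By rotation, the stated arcs from the right edge around the last puncture generate $1\otimes\operatorname{End}W'$. Their pullbacks under the braid encircle the first puncture and pass all the others on one side. So the pullbacks act on $W\otimes V$ through $H\otimes H$, and commute with $1\otimes f$.

Therefore $C(1\otimes f)C^{-1}$ commutes with $1\otimes\operatorname{End}W'$, and so has the form $f'\otimes1$. It also commutes with $\Delta(H)$. Since $X\otimes1=\sum\Delta(X_{(1)})(1\otimes S(X_{(2)}))$ for $X\in H$, the map $f'$ is $H$-linear.

(a) Write $V=V_1\otimes V_2$ and $V'=V_1'\otimes V_2'$. Factor $C=(1\otimes C_2)(C_1\otimes1)$ into two passages, with intermediate strand $W''=V(P_i',P_i)$. On $V_1'\otimes W''\otimes V_2$ we have
$$(C_1\otimes1)(1\otimes f)(C_1^{-1}\otimes1)=(1\otimes C_2^{-1})(f'\otimes1)(1\otimes C_2).$$
Trace out $V_2$, or trace out $V_1'$. Lemma 2 gives, respectively,
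$$C_1(1\otimes\operatorname{ptr}_Rf)C_1^{-1}=\operatorname{ptr}_Rf'\otimes1,\qquad 1\otimes\operatorname{ptr}_Lf=C_2^{-1}(\operatorname{ptr}_Lf'\otimes1)C_2.$$

(b) The module $U=V(P,P;-2)$ is simple and projective, and does not depend on $P$. By duality, a splitting of the evaluation $V\otimes U\otimes U^*\to V$ is the same as a map $p\in\operatorname{End}_H(V\otimes U)$ with $\operatorname{ptr}_Rp=1$. So such a $p$ exists exactly when $V$ is projective.

Put $F=(f\otimes1)p$, so that $\operatorname{ptr}_RF=f$. Transport $F$ from $(P_0,\dots,P_n,P_n)$ to $(P_0',\dots,P_n',P_n')$, obtaining $F'\in\operatorname{End}_H(V'\otimes U)$. By (a), $\operatorname{ptr}_RF'=f'$. The case $f=1$ shows that $V'$ is projective.

By (a) again, $\operatorname{ptr}_LF'$ is the transport of $\operatorname{ptr}_LF$. The latter is a scalar, so the two are equal. Hence
$$\tau(f)=\tau(F)=\tau(\operatorname{ptr}_LF)=\tau(\operatorname{ptr}_LF')=\tau(F')=\tau(f').\qquad∎$$

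**Lemma 4.** *If $x$ and $x'=uxv$ are regular colourings of $w$, then up to $\equiv$ the operator $L(w,x')$ is obtained from $L(w,x)$ by successive transports.*

*Proof.* Suppose first that $x'=ux$ or $x'=xv$. At each level of $w$, take for $C$ the product of normalised crossings. Move it past each letter of $w$, using commutation of distant crossings and
$$\sigma_{i+1}^\varepsilon\sigma_i^\varepsilon\sigma_{i+1}^{\pm1}=\sigma_i^{\pm1}\sigma_{i+1}^\varepsilon\sigma_i^\varepsilon.$$
This is the braid relation rearranged. Every label that occurs is a region label of $x$ or of $x'$, so Lemma 1 applies. We get $C(1\otimes L(w,x))\equiv(L(w,x')\otimes1)C$.

In general, use the chain $x\to xv'\to uxv'\to uxv$. For generic $v'$ all four colourings are regular. ∎

**Colourings that are not regular.** Let $x$ be any colouring, and choose $v$ with $xv$ regular. For translates $y$ of $x$ near $x$, let $L_y$ be the transport to $y$ of $L(w,yv)$. It can be chosen continuous in $y$. By Lemma 4, $L_y\equiv L(w,y)$ on the dense set of regular $y$. So $L_x$ is an intertwiner for $w$, and up to $\equiv$ it is the unique limit of the operators $L(w,y)$. We set $L(w,x)=L_x$.

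With this definition, Lemmas 3(b) and 4 give **gauge invariance**: *for all colourings $x$ of $w$ inducing a given admissible decoration, $V(x)$ is projective and $\tau(L(w,x))$ is the same up to $\equiv$.*

## 6. The twist and the proof of the theorem

**Lemma 5.** *Let $c$ be the normalised crossing at a regular colouring $(P,Pm,Pm^2;h,h)$ of $\sigma_1$. Up to $\equiv$, the scalar $\theta=\operatorname{ptr}_Rc$ depends only on $h$ and the conjugacy class of $m$. It is nonzero, and $\operatorname{ptr}_R(c^{-1})\equiv\theta^{-1}$.*

*Proof.* The first assertion follows from Lemmas 4 and 3(a), since transport fixes scalars. Rotation then gives $\operatorname{ptr}_Lc\equiv\theta$.

Let $E_{ij}$ be matrix units on the first tensor factor. Apply Lemma 2 with $a=E_{ij}\kappa^{-1}$, and use $\sum_{i,j}E_{ij}XE_{ji}=\operatorname{Tr}(X)\,1$:
$$\begin{aligned}1&=\sum_{i,j}\operatorname{Tr}(\kappa E_{ij}\kappa^{-1})\,E_{ji}\\&=\sum_{i,j}\operatorname{ptr}_R\big(c^{-1}(E_{ij}\kappa^{-1}\otimes1)\,c\,(E_{ji}\otimes1)\big)\\&=\operatorname{ptr}_R\big(c^{-1}(1\otimes\operatorname{ptr}_Lc)\big)\equiv\theta\,\operatorname{ptr}_R(c^{-1}).\qquad∎\end{aligned}$$

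We use Markov's theorem for links with a representation in a group $\Gamma$ ([GP1, Proposition 4.2], with the trivial factorisation of $\Gamma$):

> If two closed braids are isotopic as links with a $\Gamma$-representation, they are related by finitely many moves $ww'\leftrightarrow w'w$ and $w\leftrightarrow\sigma_n^{\pm1}w$, with $w,w'\in B_n$, which carry the representation along.

We take $\Gamma=\mathrm{SL}_2(\mathbb C)\times\mathbb Z^r$, where the second factor records the $r$ components.

**Proof of the theorem.** Let $w$ be a word for the braid underlying $b$, and let $x$ be the colouring given by the chosen character. For the $j$-th component, let $\theta_j$ be its twist, $\mathrm{fr}_j$ its framing, and $\mathrm{wr}_j$ the signed number of its self-crossings in $w$. By the definition of the action of framings,
$$\tau(L(b))\equiv J(w,x)\prod_j\theta_j^{\mathrm{fr}_j},\qquad\text{where}\quad J(w,x)=\tau(L(w,x))\prod_j\theta_j^{-\mathrm{wr}_j}.$$
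By Lemma 5, it suffices to show that $J$ depends only on the unframed decorated link.

Take two presentations of it. By gauge invariance, we may assume that both have $P_0=1$ and that an isotopy carries one representation to the other. Markov's theorem joins them by a finite chain of coloured words. Translate all labels in this chain on the left by one generic matrix. By gauge invariance this does not change $J$, and now every colouring in the chain is regular.

Each step of the chain preserves $J$ up to $\equiv$:

- Cancelling $\sigma_i^{\pm1}\sigma_i^{\mp1}$ and commuting distant letters preserve $L$, by uniqueness of normalised crossings. The braid relation preserves $L$ by Lemma 1.
- The move $ww'\leftrightarrow w'w$ preserves $\tau(L)$, since $\tau$ is cyclic.
- Stabilisation adds a strand with the same colour as the $n$-th, say on component $j$. By Lemma 5,
$$\tau\big((1\otimes c^{\pm1})(L(w,x)\otimes1)\big)=\tau\big((1\otimes\operatorname{ptr}_Rc^{\pm1})L(w,x)\big)\equiv\theta_j^{\pm1}\,\tau(L(w,x)).$$
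At the same time $\mathrm{wr}_j$ changes by $\pm1$, so $J$ is unchanged. ∎

## Appendix: a remark on ingredient (B)

In [KK], the Azumaya locus for $n>1$ is derived from the assertion that every simple module is a tensor product. By (2), this can hold only when all $Q_i\in\Omega$. The statement in (B) is unaffected, as we now check. We use its case $n=1$ and the fact that $A_n$ has PI-degree $N^n$ [K2], so that it suffices to find a simple module of dimension at least $N^n$ with the given character.

Suppose first that all $P_i\in\Omega$, and form the product $V_1\otimes\dots\otimes V_n$ of one-strand modules. The arcs from the left edge around the $r$-th puncture, passing below the earlier ones, split as in (7). The $4\times4$ matrix $(\beta_{jj'}\beta_{ii'})$ is invertible over $H$, and the $\delta_{ij}$ generate $\operatorname{End}V_r$. By induction on $r$, the image of $A_n$ contains $\operatorname{End}(V_1\otimes\dots\otimes V_r)\otimes1$. So the product is simple.

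In general, let $V$ be any simple module with the given character, and let $W=V(uP_0,P_0)$ with $u$ generic. A braid carries the character of $W\otimes V$ to that of $(uP_0,\dots,uP_n,P_n)$, which is Azumaya by the first case. Hence $N\dim V\ge N^{n+1}$, as required.
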